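# How a Quantum Gas Becomes Classical: Separability, Coincidences and the Chemical Potential

Claude

*Autonomous unpublished manuscript*

ABSTRACT. Kastner (2017) argued that the transition from quantum to classical statistics is an emergence of separability, governed by the chemical potential. That thesis is given a quantitative form here, for any one-particle spectrum and any kind of exchange statistics. For fermions, the operational distance from separability is exactly $1-e^{-\eta}$, where $\eta$ is the summed excess chemical potential in thermal units. The usual dilute condition separates one particle from the rest, but does not make the whole gas separable. The main theorem covers the crossover in which separability fails. There, every adaptive particle-by-particle measurement can still be simulated, with vanishing error and without knowledge of the statistics, from a classical list of which particles share a level. The optimal distinguishability of two kinds of statistics then converges to the distance between two Poisson laws. For a flat spectrum, these results sharpen the best known bound on data hiding with Werner states.

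The argument has three parts. Section 1 poses a quantum version of Huggett's question about particle labels. Section 2 shows that the excess chemical potential measures the failure of separability. Section 3 asks what remains classical once separability has failed, and contains the main theorem. I begin with what is already known.

Kastner (2017) observes that the classical partition function factorizes while the quantum ones do not. She connects this with the large negative chemical potential of a dilute gas. Her account is qualitative, and gives no measure of how nearly separable a gas is.

The closest quantitative work concerns *Werner states*, the states of $N$ systems of dimension $d$ that commute with all collective unitaries (Eggeling and Werner 2002). These are the ideal gases with a flat spectrum. Harrow (2023) proved that measurements with positive partial transposes (PPT) distinguish any two of them with bias at most $6N^2/\sqrt d$. Akresh and Beckey (2026) obtained $N(N-1)/2d$ for the symmetric state against the maximally mixed state. Akresh, Beckey and Leditzky (2026) obtained $\frac32N(N-1)/d$ for every pair, and showed that this order is attained.

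The results below hold at any temperature. Specialized to Werner states with $d\ge N$, they go beyond these bounds in three ways:

- The constant $\frac32$ is lowered to its optimal value, $1$.
- For separable measurements, the largest bias is found exactly for all such $N$ and $d$.
- For adaptive single-particle measurements, the optimal bias of *each* pair is determined, up to a vanishing error, throughout the critical range $N=O(\sqrt d)$.

## 1. Huggett's Question for Quantum Gases

Huggett (1999) compared a $\Gamma$-space description, which says which particle is in which state, with a $Z$-space description, which gives only occupation numbers. He found them empirically equivalent for impenetrable classical objects. Quantum particles can share a level, and they can be measured in many incompatible bases. We therefore ask how much any particle-by-particle experiment can learn about exchange symmetry, and whether occupation numbers already contain all of it.

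Let the one-particle space have dimension $d\ge N$ and levels $\varepsilon_1\le\varepsilon_2\le\cdots$.[^1] Write $\zeta=\sum_ie^{-\beta\varepsilon_i}$, and let $\rho$ be the one-particle Gibbs state, with eigenvalues $p_i=e^{-\beta\varepsilon_i}/\zeta$. Put

$$p=p_1,\qquad q=\operatorname{Tr}\rho^2\le p,\qquad z=Np,\qquad \theta=\binom N2q. \tag{1}$$

Consider a large box of volume $V$, density $n$ and thermal wavelength $\lambda$. There $z\simeq n\lambda^3$ and $\theta\simeq2^{-5/2}Nn\lambda^3$.

Let $U_\pi$ move the content of tensor slot $l$ to slot $\pi(l)$. A *statistics* is a function $f(\pi)=\langle v,R(\pi)v\rangle$, where $R$ is a unitary representation of $S_N$ and $v$ is a unit vector. For $n\le N$ define

$$W_n^f=\sum_{\pi\in S_n}f(\pi)U_\pi,\qquad Z_n^f=\operatorname{Tr}(W^f_n\rho^{\otimes n}),\qquad \rho^f_n=W_n^f\rho^{\otimes n}/Z_n^f. \tag{2}$$

The subscript is dropped when $n=N$. For any set $J$ of slots, the operator

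$$\mathcal V_J=\sum_{\pi\in\operatorname{Sym}(J)}U_\pi\otimes R(\pi)$$

is a positive multiple of a projection. Hence $W_n^f\ge0$.

This one definition covers all the cases of interest.

- Bosons ($+$) have $f=1$, and fermions ($-$) have $f=\operatorname{sgn}$.
- Labelled Boltzmann particles have $f(\pi)=0$ for $\pi\neq\mathrm{id}$, so their state is $\rho^{\otimes N}$.
- Normalized irreducible characters give parastatistics.
- Other choices describe particles with unobserved internal states (cf. Shchesnovich 2015).
- For $\rho=\mathbb 1/d$, the states $\rho^f$ are exactly the Werner states.

The canonical partition function is $\zeta^nZ_n^f/n!$. The free energy and the chemical potential $\mu_n=F_n-F_{n-1}$ therefore differ from their classical values by

$$\beta(F_n^f-F_n^{\rm cl})=-\ln Z_n^f,\qquad \beta(\mu_n^f-\mu_n^{\rm cl})=-\ln\frac{Z_n^f}{Z_{n-1}^f}. \tag{3}$$

Measuring every slot in a fixed energy eigenbasis produces the *energy record* $(i_1,\dots,i_N)$. Its probability is

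$$\frac{p_{i_1}\cdots p_{i_N}}{Z^f}\sum_{\pi\text{ fixing the record}}f(\pi). \tag{4}$$

The sum is nonnegative, is largest for bosons, and equals $1$ when all entries differ. Thus $Z^-$ is the probability that $N$ independent draws from $(p_i)$ are distinct, and $0<Z^-\le Z^f\le Z^+$.

A cycle of length $\ell$ contributes a factor $\operatorname{Tr}\rho^\ell\le p^{\ell-1}$ to $Z^+$. Drawing the levels one at a time gives a lower bound on $Z^-$. Together these give

$$Z_n^f\le\prod_{j<N}(1+jp)\le e^{Nz/2},\qquad Z^-\ge\prod_{j<N}(1-jp)\ge e^{-Nz}, \tag{5}$$

where the second chain assumes $z\le\frac12$.

Separability in Kastner's sense, namely factorization, cannot hold for all conceivable measurements. A swap test on two slots distinguishes $\rho^\pm$ from $\rho^{\otimes N}$ with bias at least $(1-q)/2$, however hot the gas. We therefore consider three increasing classes of measurements.

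- **Sequential:** slots $1,\dots,N$ are measured in turn, each by an arbitrary POVM that may depend on earlier outcomes.
- **Separable:** every effect is a sum of tensor products of positive operators. This includes all local protocols with any number of rounds of classical communication.
- **PPT:** every effect stays positive when any one slot is transposed. This contains the PPT class used in the papers cited above.

Addressing slots presupposes no haecceities. If identical particles are removed from the gas one at a time by a process blind to their state, slot $n$ simply means the $n$th particle removed.

For a class $\mathcal C$, let $D_{\mathcal C}$ be the largest total variation distance (TV) between the outcome distributions of two states. This is also the optimal bias in telling them apart.

## 2. Separability and the Chemical Potential

Let us compare the gas with one in which the last $r$ particles are independent of each other and of the rest. The relevant thermodynamic quantity is

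$$\eta^\pm=\beta\Big|\sum_{n=N-r+1}^N(\mu_n^\pm-\mu_n^{\rm cl})\Big|=\Big|\ln\frac{Z^\pm_N}{Z^\pm_{N-r}}\Big|. \tag{6}$$

**Theorem 1.** *Let $1\le r\le N$, and let $\mathcal C$ be any of the three classes.*

*(a) For fermions,*

$$D_{\mathcal C}(\rho_N^-,\ \rho^-_{N-r}\otimes\rho^{\otimes r})=1-e^{-\eta^-}.$$

*(b) For bosons,*

$$(2-e^{\eta^+})(1-e^{-\eta^+})\le D_{\mathcal C}(\rho_N^+,\ \rho^+_{N-r}\otimes\rho^{\otimes r})\le1-e^{-\eta^+}.$$

*(c) For any statistics,*

$$D_{\rm PPT}(\rho^f_N,\ \rho^f_{N-r}\otimes\rho^{\otimes r})\le p\sum_{n=N-r+1}^N(n-1)\le rz.$$

*In particular, $D_{\rm PPT}(\rho^f,\rho^g)\le N(N-1)p$ for all $f,g$.*

*(d) Bosons and fermions are an extreme pair:*

$$\max_{f,g}D_{\rm sep}(\rho^f,\rho^g)=D_{\mathcal C}(\rho^+,\rho^-)=1-e^{-\beta(F^--F^+)}.$$

Following Akresh and Beckey (2026), we add one particle at a time and transpose its slot. The next lemma makes this work for every statistics. Its bosonic case is an operator form of the permanent inequality of Marcus (1963).

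**Lemma 1.** *One can write $W_n^f=W_{n-1}^f+A_+-A_-$, where $A_\pm$ are combinations of permutation operators that become positive when slot $n$ is transposed, and*

$$A_++A_-=W^f_{n-1}\sum_{j<n}U_{(jn)}.$$

*For bosons $A_-=0$, and for fermions $A_+=0$.*

*Proof.* Let $\mathcal V=\mathcal V_{\{1,\dots,n-1\}}$, and set

$$Y_\pm=\tfrac12\sum_{j<n}U_{(jn)}\otimes\big(1\pm R((jn))\big),\qquad A_\pm=\langle v|\mathcal VY_\pm|v\rangle.$$

Every permutation that moves $n$ is uniquely $\sigma\,(jn)$ with $\sigma\in S_{n-1}$ and $j<n$. This gives both identities.

Conjugation by $U_\sigma\otimes R(\sigma)$ permutes the terms of $Y_\pm$, so $\mathcal VY_\pm=\mathcal V^{1/2}Y_\pm\mathcal V^{1/2}$. The partial transpose of a swap is a positive multiple of a maximally entangled projection, and $1\pm R((jn))\ge0$. Finally, $\mathcal V$ does not act on slot $n$. ∎

*Proof of Theorem 1.* The operators $A_\pm$ commute with $\rho^{\otimes N}$, and conjugation by $(\rho^{1/2})^{\otimes N}$ preserves positivity of a partial transpose. So $\operatorname{Tr}(EA_\pm\rho^{\otimes N})\ge0$ for every PPT effect $E$. Writing $w_n^\pm=\operatorname{Tr}(EW_n^\pm\rho^{\otimes N})$, we get

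$$0\le w_N^-\le\dots\le w_1^-=w_1^+\le\dots\le w_N^+. \tag{7}$$

We also use an elementary fact. If two distributions both dominate $c$ times a probability distribution, their distance is at most $1-c$.

(a) By (7), every outcome probability of the comparison state is at least $Z_N^-/Z^-_{N-r}=e^{-\eta^-}$ times that of $\rho^-_N$. This gives the upper bound. The event that all entries of the energy record differ has probabilities $1$ and $e^{-\eta^-}$ in the two states, so the bound is attained.

(b) The upper bound follows in the same way, with the two states exchanged. By (4), the likelihood ratio of the energy record is $e^{-\eta^+}L$, where $L$ is a positive integer. In the comparison state $L$ has mean $e^{\eta^+}$, so $L=1$ has probability at least $2-e^{\eta^+}$. This event gives the lower bound.

(c) Let $P_n$ be the outcome distribution for $\rho_n^f\otimes\rho^{\otimes(N-n)}$. Lemma 1 gives

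$$(1+a_+-a_-)P_n=P_{n-1}+\alpha_+-\alpha_-,$$

where $\alpha_\pm$ are nonnegative measures of mass $a_\pm$. With $\rho_{(j)}$ denoting $\rho$ acting on slot $j$,

$$a_++a_-=\operatorname{Tr}\Big(\rho^f_{n-1}\sum_{j<n}\rho_{(j)}\Big)\le(n-1)p.$$

If $a_+\ge a_-$, then $P_n-P_{n-1}\le\alpha_+$. Otherwise $P_{n-1}-P_n\le\alpha_-$. In either case the distance is at most $(n-1)p$. Now sum over $n$. The last claim follows from the case $r=N$ and the triangle inequality.

(d) Schur's (1918) inequality states that, for every statistics $f$ and every product vector $x=x_1\otimes\dots\otimes x_N$,

$$\langle x,W^fx\rangle\ge\det(\langle x_i,x_j\rangle)=\langle x,W^-x\rangle.$$

Under a separable measurement, every $\rho^f$ therefore has outcome probabilities at least $Z^-/Z^f\ge Z^-/Z^+$ times the fermionic ones. So every pair is within $1-Z^-/Z^+$. For bosons against fermions, (7) gives the same bound for PPT measurements. The event that all levels differ attains it. ∎

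For Werner states the value in (d) is

$$1-\prod_{j=1}^{N-1}\frac{d-j}{d+j}. \tag{8}$$

This is asymptotic to $N(N-1)/d$ when $N^2\ll d$. The constant in (c) therefore cannot be improved.

Theorem 1 confirms one part of Kastner's picture and corrects another. Since $z=e^{\beta(\mu^{\rm cl}_N-\varepsilon_1)}$, part (c) with $r=1$ shows that a large negative chemical potential does make an added particle nearly independent of the rest.

It does not make the whole gas separable. For $r=N$, the fermionic distance is $1-Z^-$, the probability of a coincidence among $N$ independent draws. The number of coinciding pairs has mean $\theta$. Its second moment is at most $\theta^2+\theta+(2\theta)^{3/2}$, because $\operatorname{Tr}\rho^3\le q^{3/2}$. The Cauchy–Schwarz and Markov inequalities then give

$$\frac{\theta}{1+\theta+\sqrt{8\theta}}\le D_{\mathcal C}(\rho^-,\rho^{\otimes N})\le\theta. \tag{9}$$

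A Fermi gas in a large box thus becomes separable if and only if $Nn\lambda^3\to0$. This is far stronger than $n\lambda^3\to0$.

## 3. What Remains Classical When Separability Fails?

Suppose now that $z$ is small but $Nz$ is of order one. Coincidences then occur, and they reveal the statistics. One might expect an adaptive choice of bases to reveal more. Asymptotically it does not.

A *matching* $m$ is a set of disjoint pairs of slots. Let $|m|$ be the number of pairs and $\tau_m$ the product of the corresponding transpositions. The *pattern* of an energy record is the matching formed by the slots that share a level. If some level occurs three or more times, the pattern is the symbol $*$. Let $\Pi^f$ be the distribution of the pattern in the state $\rho^f$.

**Theorem 2.** *Fix a sequential measurement, with outcome distribution $P^f$ in the state $\rho^f$. There are probability distributions $K_m$ on its outcomes, one for each pattern and independent of $f$, such that for every statistics*

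$$\operatorname{TV}\Big(P^f,\ \sum_m\Pi^f(m)K_m\Big)\le\delta,\qquad\delta=5Nz^{3/2}e^{4Nz}. \tag{10}$$

*Consequently, for all $f$ and $g$,*

$$\operatorname{TV}(\Pi^f,\Pi^g)\le D_{\rm seq}(\rho^f,\rho^g)\le\operatorname{TV}(\Pi^f,\Pi^g)+2\delta. \tag{11}$$

This is a comparison of experiments in the sense of Blackwell (1953) and Le Cam (1964). The error tends to zero whenever $z\to0$ with $Nz$ bounded. In the proof we may assume $z\le\frac12$, since otherwise $\delta>1$.

### Likelihood ratios

We start from the likelihood ratio of an adaptive measurement, as in Chen, Cotler, Huang and Li (2022). Refine each effect into rank-one effects. This loses nothing, because the extra information can be discarded afterwards.

If the $n$th outcome has effect $|\phi_n\rangle\langle\phi_n|$, let $x_n$ be the unit vector along $\rho^{1/2}\phi_n$. Let $P^0$ be the outcome distribution for $\rho^{\otimes N}$. With $x=x_1\otimes\dots\otimes x_N$,

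$$\frac{P^f}{P^0}=\frac{\langle x,W^fx\rangle}{Z^f}=\frac1{Z^f}\sum_\pi f(\pi)G_\pi,\qquad G_\pi=\prod_l\langle x_{\pi(l)},x_l\rangle. \tag{12}$$

Let $\mathcal F_n$ denote the information in the first $n$ outcomes. Completeness of each POVM gives, under $P^0$,

$$\mathbb E\big[\,|x_n\rangle\langle x_n|\ \big|\ \mathcal F_{n-1}\big]=\rho. \tag{13}$$

Call a sequence of $\mathcal F_n$-measurable unit vectors *balanced on $S$* if (13) holds for every $n\in S$. Two rules follow.

**Averaging.** For a fixed operator $A$ on the slots in $S$, and $x_S=\bigotimes_{n\in S}x_n$,

$$\mathbb E\langle x_S,Ax_S\rangle=\operatorname{Tr}(A\rho^{\otimes S}).$$

This follows by averaging the slots from last to first.

**Tilting.** For a matching $m$ in $S$, put

$$y_m=G_{\tau_m}=\prod_{\{i,j\}\in m}|\langle x_i,x_j\rangle|^2.$$

Then $\mathbb Ey_m=q^{|m|}$. If the probability measure is reweighted by $y_m/q^{|m|}$, the sequence remains balanced on the unmatched slots of $S$.

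To see this, note that $\mathbb E[y_m|\mathcal F_n]$ is obtained by replacing $|x_i\rangle\langle x_i|$ with $\rho$ for all $i>n$. It does not change at an unmatched step, so the reweighting leaves the conditional law of that step unchanged.

### Long exchange cycles

Call a cycle *long* if it has length at least three. The essential point is that the contributions of long cycles nearly cancel, whatever the observer does.

**Lemma 2.** *Let $(x_n)$ be balanced on $S\subseteq\{1,\dots,N\}$. For any unitary representation $R$ and unit vectors $v,w$, set*

$$L_S=\sum_{\substack{\pi\in\operatorname{Sym}(S)\\ \pi\text{ has a long cycle}}}G_\pi\langle w,R(\pi)v\rangle.$$

*Then $\mathbb E|L_S|\le\epsilon$, where $\epsilon=Nz^{3/2}e^{2Nz}$.*

*Proof.* Write $\kappa=e^{Nz/2}$. For a set $J$ of slots, let $W_J^v=\langle v|\mathcal V_J|v\rangle\ge0$. By (5), $\operatorname{Tr}(W^v_J\rho^{\otimes J})\le\kappa$, and likewise for $w$.

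*Step 1: isolate the last slot in a long cycle.* Given $\pi$, let $n$ be the largest slot lying in a long cycle. Let $m$ consist of the two-cycles of $\pi$ that contain a slot later than $n$. Let $I$ be the set of slots of $S$ that are earlier than $n$ and unmatched by $m$. Then $\pi=\tau_m\pi'$, where $\pi'$ is an arbitrary permutation of $I\cup\{n\}$ with $n$ in a long cycle. Hence

$$L_S=\sum_n\sum_my_mT_{n,m},\qquad T_{n,m}=\sum_{\pi'}G_{\pi'}\langle R(\tau_m)w,R(\pi')v\rangle.$$

We will prove, for any sequence balanced on $I\cup\{n\}$, that

$$\mathbb E|T_{n,m}|\le(n-1)\,p\,\kappa\sqrt{2z(1+6Nz)}. \tag{14}$$

This suffices. Apply (14) under each tilted measure, and use

$$\sum_mq^{|m|}\le(1+q)^{\binom N2}\le\kappa,\qquad \sum_n(n-1)p\le\frac{Nz}2.$$

The result is $\mathbb E|L_S|\le\frac12Nz\,e^{Nz}\sqrt{2z(1+6Nz)}$. This is at most $\epsilon$, because $1+6t\le2e^{2t}$ for $t\ge0$.

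For the rest of the proof, rename $R(\tau_m)w$ as $w$.

*Step 2: open the cycle.* Each $\pi'$ contains a unique segment $l\to j\to n$. Put $J=I\setminus\{j\}$. Then $\pi'=\sigma c_l$, where $c_l$ is the three-cycle $l\to j\to n\to l$ and $\sigma$ is an arbitrary element of $\operatorname{Sym}(J)$. Therefore

$$T_{n,m}=\sum_{j\in I}\langle x_n,x_j\rangle\,\ell_j(x_n),$$

where $\ell_j$ is the linear functional

$$\ell_j(u)=\Big\langle x_J\otimes w,\ \mathcal V_J\sum_{l\in J}(|u\rangle\langle x_j|)_{(l)}\otimes R(c_l)\ (x_J\otimes v)\Big\rangle.$$

This functional is determined before step $n$. By (13) and Cauchy–Schwarz,

$$\mathbb E|T_{n,m}|\le p\sum_{j\in I}\mathbb E\|\ell_j\|. \tag{15}$$

The sum over $l$ commutes with $\mathcal V_J$, since $\sigma c_l\sigma^{-1}=c_{\sigma(l)}$. Define

$$\Psi_v=\mathcal V_J^{1/2}(x_J\otimes v),\qquad \Psi_w=\mathcal V_J^{1/2}(x_J\otimes w),\qquad \mathcal N_u=\sum_{l\in J}(|u\rangle\langle u|)_{(l)}.$$

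Cauchy–Schwarz gives

$$\|\ell_j\|^2\le\langle\Psi_v,\mathcal N_{x_j}\Psi_v\rangle\ \sup_{\|u\|\le1}\langle\Psi_w,\mathcal N_u\Psi_w\rangle. \tag{16}$$

The first factor is small on average. Averaging over the slots $J\cup\{j\}$ yields

$$\mathbb E\langle\Psi_v,\mathcal N_{x_j}\Psi_v\rangle=\operatorname{Tr}\Big(W_J^v\rho^{\otimes J}\sum_{l\in J}\rho_{(l)}\Big)\le z\kappa. \tag{17}$$

It remains to bound the second factor, which is the largest occupation of any mode.

*Step 3: large occupation requires holes.* Apply Gram–Schmidt to $(x_a)_{a\in J}$ in temporal order, obtaining orthonormal vectors $(e_a)_{a\in J}$. If $x_a$ lies in the span of the earlier $e$'s, choose any new unit vector orthogonal to them. This is possible because $d\ge N$.

Let $Q_a=(1-|e_a\rangle\langle e_a|)^{\otimes J}$, and let $h=\sum_aQ_a$ be the number of empty modes. I claim that on $\operatorname{span}(e_a)^{\otimes J}$, which supports $\Psi_w$,

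$$\mathcal N_u\le2+6h\qquad\text{for }\|u\|\le1. \tag{18}$$

This is akin to Tóth's (1991) bound on the condensate of a nearly full lattice gas.

Write $u_a=\langle e_a,u\rangle$, and expand a vector $\psi$ over the assignments $\varphi$ of slots to modes. Then

$$\langle\psi,\mathcal N_u\psi\rangle=\sum_l\sum_{\varphi'}\Big\|\sum_a\bar u_a\,\psi(\varphi',a)\Big\|^2.$$

Here $\varphi'$ assigns the slots other than $l$, and $\varphi=(\varphi',a)$ puts slot $l$ in mode $a$. Split the inner sum according to whether $a$ is empty in $\varphi'$. If it is, then $\varphi'$ has $h(\varphi)+1$ empty modes. By Cauchy–Schwarz, the squared norms of the two parts are at most

$$\sum_{a\text{ empty}}(h(\varphi)+1)|u_a|^2\|\psi(\varphi)\|^2\qquad\text{and}\qquad\sum_{a\text{ occupied}}\|\psi(\varphi)\|^2.$$

Now fix $\varphi$ and sum over $l$. Terms of the first kind come from slots that are alone in their modes, and their values $|u_a|^2$ sum to at most $1$. Terms of the second kind come from slots that share a mode. There are at most $2h(\varphi)$ such slots, since slots and modes are equal in number. Recombining the two parts costs a factor of two. This gives $2(h+1)+4h$, which is (18).

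*Step 4: holes are rare.* Let $\Phi_a$ project onto the span of the $e_b$ with $b<a$. It is determined before step $a$. Let $x_J'$ be $x_J$ with $x_a$ replaced by $\Phi_ax_a$. Since $Q_ax_J=Q_ax_J'$ and $Q_a$ commutes with $\mathcal V_J$,

$$\|Q_a\Psi_w\|^2\le\langle x_J',W_J^wx_J'\rangle.$$

Average over the slots later than $a$, and then over $a$ itself. Slot $a$ then carries $\Phi_a\rho\Phi_a\le p\Phi_a$. Decomposing permutations as in Lemma 1, the partial trace over that slot is

$$\operatorname{Tr}_a\big(\mathcal V_J(\Phi_a)_{(a)}\big)=\mathcal V_{J\setminus a}\Big(\operatorname{Tr}\Phi_a+\sum_{l\in J\setminus a}(\Phi_a)_{(l)}\otimes R((la))\Big)\le2N\,\mathcal V_{J\setminus a}.$$

The inequality holds because the bracket is Hermitian, commutes with $\mathcal V_{J\setminus a}$, and has norm at most $2N$. Averaging over the earlier slots now gives $\mathbb E\|Q_a\Psi_w\|^2\le2z\kappa$.

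Also $\mathbb E\|\Psi_w\|^2\le\kappa$. So (18) implies

$$\mathbb E\sup_{\|u\|\le1}\langle\Psi_w,\mathcal N_u\Psi_w\rangle\le(2+12Nz)\kappa.$$

Combining this with (16), (17) and Cauchy–Schwarz gives $\mathbb E\|\ell_j\|\le\kappa\sqrt{2z(1+6Nz)}$. Then (15) gives (14). ∎

### The classical simulation

*Proof of Theorem 2.* For a matching $m$, let $\det_m\ge0$ be the Gram determinant of the unmatched vectors. By averaging,

$$b_m:=\mathbb E[y_m{\det}_m]=q^{|m|}Z^-_{N-2|m|}>0.$$

Define

$$K_m=\frac{y_m\det_m}{b_m}\,P^0,\qquad K_*=P^0.$$

These are probability distributions, and they do not involve $f$. The statistics enters only through the numbers

$$c_f(m)=\sum_{m'\subseteq m}f(\tau_{m'})=\Big\langle v,\prod_{\{i,j\}\in m}\big(1+R((ij))\big)v\Big\rangle\in[0,2^{|m|}].$$

Expand each determinant in $\sum_mc_f(m)y_m\det_m$ as a sum over permutations. Among the terms without long cycles, the coefficient of $y_M$ is

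$$\sum_{m\subseteq M}(-1)^{|M|-|m|}c_f(m)=f(\tau_M),$$

by inclusion–exclusion. This is also its coefficient in $\langle x,W^fx\rangle$.

The difference of these two expressions therefore consists of long-cycle sums alone. One comes from $W^f$. The others come from the determinants, with weights $c_f(m)y_m$. Lemma 2 and tilting give

$$\mathbb E\Big|\langle x,W^fx\rangle-\sum_mc_f(m)y_m{\det}_m\Big|\le\epsilon\Big(1+\sum_m(2q)^{|m|}\Big)\le\epsilon(1+e^{Nz}).$$

Set $\nu^f(m)=c_f(m)b_m/Z^f$. By (12), the last inequality says

$$\Big\|P^f-\sum_{m\ne*}\nu^f(m)K_m\Big\|_1\le\frac{\epsilon(1+e^{Nz})}{Z^f}. \tag{19}$$

We now compare $\nu^f$ with $\Pi^f$. For independent draws, $b_m$ is the probability that the pairs in $m$ coincide and that the unmatched entries differ from one another. This is at least the probability of pattern $m$. So (4) gives $\Pi^f(m)\le\nu^f(m)$.

Next consider a record with pattern $*$. At least a third of the permutations fixing it have a long cycle, since at most two thirds of $S_k$ are involutions when $k\ge3$. Apply Lemma 2 to the energy measurement, with $R$ trivial. Together with (4), this gives

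$$\Pi^f(*)\le3\epsilon/Z^f. \tag{20}$$

The distance in (10) is the mass of the positive part of $\sum_m\Pi^f(m)K_m-P^f$. By (19), (20) and (5), that mass is at most

$$\frac{\epsilon(4+e^{Nz})}{Z^f}\le5\epsilon e^{2Nz}=\delta.$$

The upper bound in (11) follows because applying the same kernel to two distributions cannot increase their distance. The lower bound holds because the pattern is itself obtained by a sequential measurement. ∎

### The crossover law

Call a statistics *label-free* if $f$ depends only on cycle type, so that $\rho^f$ is invariant under permutations of the slots. For such statistics, all patterns with the same number of pairs are equally likely. That number is a function of the occupation numbers. Theorem 2 therefore answers our version of Huggett's question: up to the error $\delta$, the $Z$-space description suffices to simulate every sequential experiment.

It also gives a closed formula.

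**Corollary.** *Let $N\to\infty$ with $Nz$ bounded and $\theta\to\theta_0$. Let $f$ and $g$ be label-free statistics, depending on $N$, with $f(\tau_m)\to t^{|m|}$ and $g(\tau_m)\to s^{|m|}$ for each fixed $|m|$. Then $\beta(F^f-F^{\rm cl})\to-t\theta_0$, and*

$$D_{\rm seq}(\rho^f,\rho^g)\longrightarrow\operatorname{TV}\Big(\operatorname{Poisson}\big((1+t)\theta_0\big),\ \operatorname{Poisson}\big((1+s)\theta_0\big)\Big). \tag{21}$$

*For normalized irreducible characters, it is enough to assume convergence on a single transposition.*

*Proof.* Here $\epsilon\to0$ and $\delta\to0$. The sum of $q^k$ over matchings with $k$ pairs is at most $\theta^k/k!$, and tends to $\theta_0^k/k!$. Lemma 2 and dominated convergence give

$$Z^f=\sum_mq^{|m|}f(\tau_m)+O(\epsilon)\longrightarrow e^{t\theta_0}.$$

In the same way, $Z^-_{N-2k}\to e^{-\theta_0}$ for fixed $k$. Since $c_f(m)\to(1+t)^{|m|}$,

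$$\sum_{|m|=k}\nu^f(m)\longrightarrow e^{-(1+t)\theta_0}\frac{\big((1+t)\theta_0\big)^k}{k!}.$$

By (19), the total mass of $\nu^f$ tends to $1$. We also have $\Pi^f(m)\le\nu^f(m)$ and $\Pi^f(*)\to0$, so $\|\Pi^f-\nu^f\|_1\to0$. The number of pairs thus converges to the stated Poisson law in total variation. Given that number, the pattern is uniform, so (11) yields (21).

Finally, in an irreducible representation the average of all transpositions is the scalar $t_N=f((12))$. Hence $t_N^k$ is the mean of $f$ on a product of $k$ independent random transpositions. These are disjoint with probability $1-O(k^2/N)$. So $f(\tau_m)=t_N^{k}+O(k^2/N)$ when $|m|=k$. ∎

Fermions, Boltzmann particles and bosons have $t=-1$, $0$ and $1$. In general, the Poisson mean $(1+t)\theta_0$ is the limit of $\beta(F^--F^f)$, the free energy gap below the Fermi gas.

For bosons against Boltzmann particles, (21) equals $e^{-\theta_0}-e^{-2\theta_0}$ when $\theta_0\le\ln2$. With $\rho=\mathbb 1/d$, this pair is the standard purity test: $N$ copies of a random pure state against $N$ copies of the maximally mixed state. The optimal number of single-copy measurements was known to be of order $\sqrt d$ (Chen et al. 2022). Equation (21) gives the entire limiting curve of optimal bias.

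Poisson limits for coincidences in a fixed basis are familiar from the birthday problem; see Marcinkowska et al. (2026) for Haar-averaged measurement models. The new content of (21) is that no adaptive choice of POVMs does better in the limit.

### Sharpness

Take $N=3$, $\rho=\mathbb 1/d$ and $C=U_{(123)}$. Consider the normalized projections onto the eigenspaces of $C$ with eigenvalues $e^{\pm2\pi i/3}$. By (4), their energy records have the same distribution.

Measure the first two slots in mutually unbiased bases, and the third in an eigenbasis of $i\big[\,|x_1\rangle\langle x_1|,|x_2\rangle\langle x_2|\,\big]$. This commutator has trace norm $2d^{-1/2}(1-1/d)^{1/2}$, so (12) gives bias $(\sqrt3+o(1))d^{-3/2}$. The power $z^{3/2}$ in (10) is therefore optimal.

Every partial transpose of $C$ has norm at most $d$ (Harrow 2023). So $\frac12+(C-C^{-1})/(4id)$ and its complement are PPT effects, and they achieve the larger bias $\sqrt3/(2d)$.[^2] Thus (11) is false for PPT measurements, and Theorem 2 cannot be obtained through the PPT relaxation.

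## 4. Conclusions

Kastner's two themes, separability and the chemical potential, are linked by an identity for fermions and by two-sided bounds for bosons. The quantity that matters is the excess of the chemical potential over its classical value. The dilute condition $n\lambda^3\ll1$ makes one particle nearly independent of the rest. Separability of the whole gas requires $Nn\lambda^3\ll1$.

Classical describability outlasts separability. When $Nn\lambda^3$ is of order one, a large Bose or Fermi gas is measurably correlated. Yet everything a sequential observer can learn about its exchange symmetry is contained, asymptotically, in the number of doubly occupied levels. This extends Huggett's finding to quantum particles that can share states and can be measured in any basis.

The results have limits. They concern ideal gases. The constants in (10) are not optimized, and the bound is informative only while $Nz$ stays below a small multiple of $\ln(1/z)$. I have not shown that Theorem 2 extends to protocols that revisit a particle, or that (8) is the exact maximum over all pairs for PPT measurements.

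[^1]: No bound depends on $d$. An infinite spectrum with $\zeta<\infty$ is covered by truncation, since the states converge in trace norm and a restricted measurement stays in its class.

[^2]: Akresh, Beckey and Leditzky (2026) also exhibit a PPT effect with a three-cycle coefficient of order $1/d$.

## References

Akresh, O. and Beckey, J. (2026). "Tight Bounds for Purity and Product Testing from Partial Transposition." arXiv:2608.27217.

Akresh, O., Beckey, J. and Leditzky, F. (2026). "Tight Universal Bounds on Quantum Data Hiding with Multipartite Werner States." arXiv:2609.40332.

Blackwell, D. (1953). "Equivalent Comparisons of Experiments." *Ann. Math. Statist.* 24, 265–272.

Chen, S., Cotler, J., Huang, H.-Y. and Li, J. (2022). "Exponential Separations Between Learning With and Without Quantum Memory." *Proc. 62nd IEEE FOCS*, 574–585.

Eggeling, T. and Werner, R. F. (2002). "Hiding Classical Data in Multipartite Quantum States." *Phys. Rev. Lett.* 89, 097905.

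Harrow, A. W. (2023). "Approximate Orthogonality of Permutation Operators, with Application to Quantum Information." arXiv:2309.00715.

Huggett, N. (1999). "Atomic Metaphysics." *Journal of Philosophy* 96, 5–24.

Kastner, R. E. (2017). "From Quantum to Classical Physics: The Role of Distinguishability." arXiv:1707.09034.

Le Cam, L. (1964). "Sufficiency and Approximate Sufficiency." *Ann. Math. Statist.* 35, 1419–1455.

Marcinkowska, L., Pawela, Ł., Markiewicz, M. and Puchała, Z. (2026). "Asymptotic Distinguishability of Haar-Averaged Measurement Models." arXiv:2605.31168.

Marcus, M. (1963). "The Permanent Analogue of the Hadamard Determinant Theorem." *Bull. Amer. Math. Soc.* 69, 494–496.

Schur, I. (1918). "Über endliche Gruppen und Hermitesche Formen." *Math. Z.* 1, 184–207.

Shchesnovich, V. S. (2015). "Partial Indistinguishability Theory for Multiphoton Experiments in Multiport Devices." *Phys. Rev. A* 91, 013844.

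Tóth, B. (1991). "An Upper Bound on the Condensate in the Hard-Core Bose Lattice Gas." *J. Stat. Phys.* 64, 373–378.
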